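\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true,linkcolor=MidnightBlue,citecolor=MidnightBlue,
 urlcolor=MidnightBlue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}\newcommand{\Ad}{\mathbb A}
\newcommand{\OO}{\mathcal O}\newcommand{\GG}{\mathbf G}
\newcommand{\pp}{\mathfrak p}\newcommand{\lv}{\mathfrak l}
\newcommand{\rr}{\mathfrak r}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\nrd}{\operatorname{nrd}}
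\newcommand{\Nm}{\operatorname{N}}\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\one}{\mathbf 1}

\title{Binary automata generate Ramanujan towers\\ for every prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Kharlampovich and Vdovina proved that the level graphs of the three-state
Bellaterra automaton are cubic Ramanujan graphs. We show that whenever $q$
is a prime or a power of two, some automaton with $q+1$ states and two
letters has nonbipartite Ramanujan graphs at all levels. The Cayley graphs
of the groups induced on the levels are Ramanujan as well. For $q=2$ and
$q=3$ one can take the Bellaterra automata with three and four states.
For an arbitrary prime power $q=p^m$ the same holds with $p$ letters, and
two letters suffice if the tower may start from a larger base graph.
For directed graphs we obtain binary Ramanujan towers of every degree.
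\end{abstract}

\section{Introduction}

An invertible automaton with two letters is a finite recipe for an infinite
tower of $2$-lifts. The vertices at level $n$ are the $2^n$ binary words,
and each state produces one neighbor of a word by reading it once.
Kharlampovich and Vdovina \cite[Theorem~2.3]{KV} proved that the tower of
the three-state Bellaterra automaton consists of cubic Ramanujan graphs.
We extend their theorem to every degree $q+1$ with $q$ a prime power.
When $q$ is a prime or a power of two, we construct a binary automaton with
exactly $q+1$ states such that
\[
 |\lambda|\leq2\sqrt q
 \quad\text{for every nontrivial eigenvalue at every level.}
\]
The bound also holds for the Cayley graphs of the finite groups induced on
the levels, which strengthens the cubic theorem itself. For $q=3$ the
automaton turns out to be the four-state Bellaterra automaton of Savchuk
and Vorobets \cite{SV}. For the remaining prime powers $q=p^m$ one can
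either keep $q+1$ states and use $p$ letters, or keep two letters and start
from a larger base graph. For directed graphs no restriction on the degree
is needed. The precise statements are in Section~\ref{sec:theorems}.

\subsection{The problem and earlier work}

Grigorchuk asked for Ramanujan families defined by finite automata
\cite[Problem~12.3]{Gri}. Malyshev and Pak \cite{MP} proposed binary
automata as a strongly explicit substitute for the random $2$-lifts of
Bilu and Linial \cite{BL}. Bondarenko, Grigorchuk and Vdovina ask, in each
degree, for an automaton and for a single lifting rule that produce
Ramanujan graphs \cite[Problem~2]{BGV}.

There are three closely related constructions. For odd prime powers $q$,
the automata of \cite[Theorem~2]{BGV} have $q+1$ letters and, on reduced
words, give Ramanujan towers of $q$-fold covers. The cubic binary tower is
that of \cite{KV}. Kharlampovich, Pak and Vdovina \cite{KPV} then obtained
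Ramanujan towers of $2$-lifts for primes $q\equiv1\pmod{17}$, computing
neighbors by dyadic formulas instead of an automaton.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llcl}
\toprule
 & Values of $q$ & Sheets per level & Neighbor at level $n$\\
\midrule
\cite{BGV} & odd prime powers & $q$ & finite automaton\\
\cite{KV} & $2$ & $2$ & finite automaton\\
\cite{KPV} & primes $\equiv1\pmod{17}$ & $2$ & $O(n^3)$ bit operations\\
This paper & all prime powers & $2$ & finite automaton\\
\bottomrule
\end{tabular}
\end{center}
The Aleshin automaton, a close relative of the Bellaterra automaton, gives
expanders that are not Ramanujan from level ten on \cite{KVb}. In arbitrary
degree, bipartite Ramanujan towers of $2$-lifts exist \cite{MSS}, and so do
arbitrarily large nonbipartite Ramanujan graphs \cite{HMY,OAI}. Those
results do not provide a finite rule.

\subsection{Outline of the proof}

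Our graphs are quotients
\begin{equation}\label{eq:roadmap}
 \Gamma\backslash\bigl(T_\pp\times
   \{\text{paths of length $e+n$ in }T_\lv\}\bigr),
\end{equation}
where $\Gamma$ is a quaternionic lattice acting on two trees $T_\pp$ and
$T_\lv$. We read a long path through a sliding window of fixed length $e$.
If $T_\lv$ is cubic, each move of the window records one bit. If $\Gamma$
acts freely on pairs consisting of a vertex of $T_\pp$ and a window, then
passing to a neighboring vertex changes these bits by a finite automaton
(Section~\ref{sec:coding}). If the action is also transitive, the automaton
has $q+1$ states. Section~\ref{sec:four} exhibits the transitive actions,
Section~\ref{sec:general} constructs free actions for all $q$, and
Section~\ref{sec:bound} proves the spectral estimates.

Several ingredients come from earlier work. The link between automata and
lattices in products of trees is due to Glasner and Mozes \cite{GM} and
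underlies \cite{BGV}. The path stabilizers are the Eichler level structures
used in \cite{KV}, and our relation \eqref{eq:rule} is the general form of
the six quaternion identities found there. The spectral method is that of
\cite{LPS,Piz,Mor,Liv}, and of \cite{LLP} for directed graphs. Finite unit
groups combined with an edge inversion appear in \cite{PS}. What we add is
the window coding, the choice of lattices for which it has the stated
numbers of states and letters, and the arithmetic identification of the
four-state Bellaterra automaton.

\section{The automaton graphs and the theorems}
\label{sec:theorems}

\subsection{Graphs and automata}

Digraphs may have loops and multiple arrows. The adjacency operator is
$(Mf)(v)=\sum_{v\to v'}f(v')$. A digraph is \emph{$d$-regular} if $d$
arrows enter and $d$ arrows leave each vertex. A \emph{graph} is a digraph
with an involution that reverses every arrow. An arrow may be its own
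reverse, and then adds one to the degree, as in \cite{KV,KPV}.

A finite connected $(q+1)$-regular graph is \emph{Ramanujan} if its
eigenvalues other than $\pm(q+1)$ have absolute value at most $2\sqrt q$.
Write $\one^\perp$ for the functions of sum zero. The condition
\begin{equation}\label{eq:bound}
 \Spec\bigl(M|_{\one^\perp}\bigr)\subseteq[-2\sqrt q,2\sqrt q]
\end{equation}
says that the graph is connected, nonbipartite and Ramanujan.

An \emph{automaton} consists of a finite alphabet $X$ and a finite set $S$
of states. Each state $s$ has a permutation $x\mapsto s(x)$ of $X$ and
sections $s|_x\in S$, and acts on words by $s(xw)=s(x)\,s|_x(w)$. For
$X=\{0,1\}$ we write $s=(s|_0,s|_1)$ if $s$ fixes the letters and
$s=(s|_0,s|_1)\sigma$ if it exchanges them. The automaton is
\emph{symmetric} if an involution of $S$ sends each state to a state acting
as its inverse.

The \emph{level graph} $G_n$ of a symmetric automaton has vertex set $X^n$
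and an arrow $w\to s(w)$ for each $s\in S$. The \emph{level Cayley graph}
$\widehat G_n$ is the Cayley graph of the permutation group induced on
$X^n$, with one generator for each state. It covers the Schreier graph of
every transitive action of this group, for instance on an orbit of tuples
of words.

\begin{example}
The Bellaterra automata with three and four states are
\begin{align}
 \mathcal B_3:&\quad a=(b,c),\quad b=(c,b),\quad c=(a,a)\sigma,\notag\\
 \mathcal B_4:&\quad a=(b,c),\quad b=(c,b),\quad c=(c',c')\sigma,
     \quad c'=(a,a)\sigma.\label{eq:B4}
\end{align}
We follow the convention of \cite{KV}. In \cite{SV} the letters $0$ and $1$
are exchanged.
\end{example}

\subsection{Lifting rules}

Let $\Delta$ be a finite digraph whose arrows are labelled by states of an
automaton. The associated \emph{lifting rule} replaces each vertex $v$ by
the vertices $(v,x)$, $x\in X$, and
\[
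 v\xrightarrow{\ s\ }v'
 \qquad\text{by the arrows}\qquad
 (v,x)\xrightarrow{\ s|_x\ }(v',s(x))\quad(x\in X).
\]
After $n$ steps we obtain a digraph $\Delta_n$ on $V(\Delta)\times X^n$,
with arrows $(v,w)\to(v',s(w))$. A neighbor is therefore computed in one
pass over $w$, with bounded memory. If $\Delta$ is a graph and reversed
arrows have mutually inverse labels, every $\Delta_n$ is a graph. If
$\Delta$ has one vertex and one arrow for each state, then $\Delta_n=G_n$.

\subsection{The spectral statements}

\begin{theorem}[Ramanujan automata]\label{thm:main}
Let $q$ and $\ell$ be prime powers. Suppose either that $\ell=2$ and $q$ is
prime, or that $q$ is a power of $\ell$. There is a symmetric automaton
with $q+1$ states and $\ell$ letters such that, for every $n\geq1$,
\begin{enumerate}
\item[\textup{(i)}] the level graph $G_n$ satisfies \eqref{eq:bound};
\item[\textup{(ii)}] the level Cayley graph $\widehat G_n$ is Ramanujan.
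\end{enumerate}
For $(q,\ell)=(2,2)$ one can take $\mathcal B_3$, and for $(q,\ell)=(3,2)$
one can take $\mathcal B_4$.
\end{theorem}

\begin{theorem}[Binary towers for every prime power]\label{thm:tower}
Let $q$ be a prime power and $R\geq2$. There are a symmetric binary
automaton and a labelled $(q+1)$-regular graph $\Delta$ such that every
$\Delta_n$, $n\geq0$, is a simple graph of girth greater than $R$ and
satisfies \eqref{eq:bound}.
\end{theorem}

A digraph is \emph{$b$-normal} if its adjacency matrix is unitarily
equivalent to a block-diagonal matrix with blocks of size at most $b$.
For infinite $d$-regular families with fixed $b$, the best possible bound
on nontrivial eigenvalues is $\sqrt d$ \cite{Par}. Families attaining it
are called Ramanujan in \cite[Section~2]{BGV}.

\begin{theorem}[Directed towers of every degree]\label{thm:directed}
Let $d\geq2$ have $r$ distinct prime factors. There are a binary automaton
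and a labelled $d$-regular digraph $\Delta$ such that every $\Delta_n$ is
$2^r$-normal and all its eigenvalues on $\one^\perp$ satisfy
$|\lambda|\leq\sqrt d$.
\end{theorem}

The three proofs are completed in Section~\ref{sec:bound}.

\section{Quaternion algebras and their trees}
\label{sec:setup}

We use the standard arithmetic of quaternion algebras, as in \cite{Voi}.
Let $F$ be a totally real number field with ring of integers $\OO_F$, or
let $F=\F_\ell(t)$ and $\OO_F=\F_\ell[t]$. In the second case the infinite
place is the pole of $t$. Let $D$ be a quaternion algebra over $F$ ramified
at all infinite places, and let $\OO$ be a maximal $\OO_F$-order. Put
\[
 \GG(F)=D^\times/F^\times,\qquad \GG_v=D_v^\times/F_v^\times .
\]
Let $U_v\subset\GG_v$ be the image of $\OO_v^\times$ for finite $v$, and
let $U_v=\GG_v$ for infinite $v$. The group $\GG_v$ is compact at every
ramified place, and $\GG(F)$ is discrete and cocompact in the adelic group
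$\GG(\Ad)$. The reduced norm on $\GG_v$ is defined modulo squares.

At a split finite place, $\GG_v\simeq\PGL_2(F_v)$ acts on its Bruhat--Tits
tree $T_v$, of degree $\Nm v+1$. The group $U_v$ is the stabilizer of a
vertex $o_v$, and acts on its neighbors as on the projective line over the
residue field. An element of $\OO_v$ whose norm has valuation one moves
$o_v$ to a neighbor. Throughout, \emph{paths} are oriented and do not
backtrack. We need two further facts.
\begin{enumerate}
\item[(T1)] $\GG_v$ is transitive on paths of each length. The stabilizer
of a path contains a conjugate of $\operatorname{diag}(u,1)$ for every
local unit $u$.
\item[(T2)] An element $g$ moves every vertex by a distance congruent to
the valuation of $\nrd g$ modulo two.
\end{enumerate}

Fix a set $\Sigma=\{\pp_1,\ldots,\pp_r,\lv\}$ of $r+1$ split finite places,
and put $\ell=\Nm\lv$. For $v\notin\Sigma$ choose a compact open subgroup
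$K_v\subset\GG_v$, equal to $U_v$ at the infinite places and at almost all
finite ones. Set
\begin{equation}\label{eq:Gamma}
 K=\prod_{v\notin\Sigma}K_v,\qquad
 \Gamma=\{g\in\GG(F):g\in K_v\text{ for all }v\notin\Sigma\}.
\end{equation}
The orbits of $\GG_\Sigma=\prod_{v\in\Sigma}\GG_v$ on the compact space
$\GG(F)\backslash\GG(\Ad)/K$ are open, hence also closed, and the orbit of
the identity is $\Gamma\backslash\GG_\Sigma$. Thus $\Gamma$ is a cocompact
lattice in $\GG_\Sigma$.

The arrows of our graphs come from one of two digraphs $Z$.
\begin{itemize}
\item In the \emph{undirected case}, $r=1$ and $Z=T_\pp$, where
$\pp=\pp_1$. We put $q=\Nm\pp$.
\item In the \emph{directed case}, a vertex of $Z$ is a tuple
$(\varepsilon_1,\ldots,\varepsilon_r)$ of oriented edges of
$T_{\pp_1},\ldots,T_{\pp_r}$. An arrow advances every $\varepsilon_i$ by
one step without backtracking. This digraph is regular of degree
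$d=\prod_i\Nm\pp_i$.
\end{itemize}
Let $P_m$ be the set of paths with $m$ edges in $T_\lv$. We regard
$Z\times P_m$ as a disjoint union of copies of $Z$. The group $\Gamma$ acts
on it with finitely many orbits.

\section{An automaton from a sliding window}
\label{sec:coding}

Fix $e\geq1$ and call the elements of $P_e$ \emph{windows}. The
\emph{successors} of a window $(v_0,\ldots,v_e)$ are the $\ell$ windows
$(v_1,\ldots,v_{e+1})$ with $v_{e+1}\ne v_{e-1}$. A path in $P_{e+n}$ is
the same thing as a sequence of windows $\gamma_0,\ldots,\gamma_n$, each a
successor of the preceding one. Let $X$ be an alphabet of $\ell$ letters.

\subsection{Free actions}

Suppose that $\Gamma$ acts freely on $V(Z)\times P_e$, and put
\begin{equation}\label{eq:Yn}
 Y_n=\Gamma\backslash(Z\times P_{e+n})\qquad(n\geq0).
\end{equation}
These finite digraphs are regular of the same degree as $Z$. Retaining the
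first window defines a covering $Y_n\to Y_0$. Square brackets will denote
$\Gamma$-orbits.

\begin{proposition}\label{prop:free}
There is an automaton over $X$, whose states are the arrows of $Y_0$, such
that $Y_n$ is the $n$th lift of $Y_0$ when each arrow is labelled by itself.
In the undirected case, reversed arrows act as mutually inverse states.
\end{proposition}

\begin{proof}
For one pair $(z,\gamma)$ in each orbit of $V(Z)\times P_e$, choose a
bijection $x\mapsto\nu_z(\gamma,x)$ from $X$ to the successors of $\gamma$.
Extend the choice by $\nu_{gz}(g\gamma,x)=g\,\nu_z(\gamma,x)$. This is
unambiguous because the action is free.

Let $s=[\varepsilon,\gamma]$ be an arrow of $Y_0$, where
$\varepsilon:z\to z'$ is an arrow of $Z$. For $x\in X$ define $s(x)$ and
$s|_x$ by
\begin{equation}\label{eq:window}
 \gamma'=\nu_z(\gamma,x)=\nu_{z'}(\gamma,s(x)),\qquad
 s|_x=[\varepsilon,\gamma'].
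\end{equation}
Equivariance of $\nu$ makes these independent of the representative of $s$,
and $x\mapsto s(x)$ is a permutation.

Let $\delta\in P_{e+n}$ have windows $\gamma_0,\ldots,\gamma_n$. Its code
at $z$ is the word $w_z(\delta)=x_1\cdots x_n$ determined by
$\gamma_m=\nu_z(\gamma_{m-1},x_m)$. For fixed $(z,\gamma_0)$ every word is
the code of exactly one path. Hence
\[
 [z,\delta]\longmapsto\bigl([z,\gamma_0],\,w_z(\delta)\bigr)
\]
is a bijection $V(Y_n)\to V(Y_0)\times X^n$. Start the automaton in the
state $s=[\varepsilon,\gamma_0]$ on the input $w_z(\delta)$. By
\eqref{eq:window} and induction, after $m$ letters it is in the state
$[\varepsilon,\gamma_m]$ and has written the first $m$ letters of
$w_{z'}(\delta)$. So $w_{z'}(\delta)=s(w_z(\delta))$, which identifies the
arrow $[\varepsilon,\delta]$ with an arrow of the $n$th lift. Reversing
$\varepsilon$ exchanges $z$ and $z'$, and therefore inverts $s$.
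\end{proof}

\subsection{Simply transitive actions}

Now let $Z=T_\pp$, and suppose that $\Gamma$ is simply transitive on
$V(T_\pp)\times P_e$. Fix a window $\gamma$, and put
\[
 \Lambda=\{g\in\Gamma:g\gamma=\gamma\},\qquad
 S=\{s\in\Lambda:so_\pp\text{ is adjacent to }o_\pp\}.
\]
The group $\Lambda$ is simply transitive on $V(T_\pp)$. Hence $|S|=q+1$,
$S=S^{-1}$, and $T_\pp$ is the Cayley graph of $(\Lambda,S)$. Exactly
$\ell$ elements of $\Gamma$ fix $o_\pp$ and carry $\gamma$ to a successor.
Denote them by $H_x$, $x\in X$.

\begin{proposition}\label{prop:transitive}
For $s\in S$ and $x\in X$ there are unique $y\in X$ and $s'\in S$ with
\begin{equation}\label{eq:rule}
                         sH_x=H_ys'.
\end{equation}
The rule $s(x)=y$, $s|_x=s'$ defines a symmetric automaton. Its action on
$X^n$ is isomorphic to the action of $\Lambda$ on the paths in $P_{e+n}$
that begin with $\gamma$, and $G_n\simeq Y_n$.
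\end{proposition}

\begin{proof}
The element $s$ permutes the successors of $\gamma$, so
$sH_x\gamma=H_y\gamma$ for a unique $y$. Then $s'=H_y^{-1}sH_x$ fixes
$\gamma$ and moves $o_\pp$ by distance one, so $s'\in S$.

To $w=x_1\cdots x_n$ attach the path $\delta(w)$ with windows
$H_{x_1}\cdots H_{x_m}\gamma$, $0\leq m\leq n$. This is a bijection onto
the paths beginning with $\gamma$. Repeated use of \eqref{eq:rule} gives
$s\delta(w)=\delta(s(w))$, because every state fixes $\gamma$. In
particular $s$ and $s^{-1}$ act on words as inverses. Finally, each vertex
of $Y_n$ has a unique representative $(o_\pp,\delta(w))$. Its neighbors are
$[s^{-1}o_\pp,\delta(w)]=[o_\pp,\delta(s(w))]$ for $s\in S$.
\end{proof}

\section{Four simply transitive constructions}
\label{sec:four}

The following choices cover all pairs $(q,\ell)$ in Theorem~\ref{thm:main}.
\begin{center}
\renewcommand{\arraystretch}{1.15}
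\begin{tabular}{lcccl}
\toprule
Field & Finite ramification of $D$ & Letters & $e$ & Values of $q$\\
\midrule
$\Q$ & $3$ & $2$ & $2$ & primes $p\geq5$\\
$\Q$ & $5$ & $2$ & $2$ & $3$\\
$\Q(\sqrt{17})$ & none & $2$ & $2$ & $2$\\
$\F_\ell(t)$ & $(t)$ & $\ell$ & $1$ & $\ell^m\ne2$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{A criterion}

Let $\Phi\subset\Gamma$ be the stabilizer of $(o_\pp,o_\lv)$.

\begin{lemma}\label{lem:criterion}
Suppose that $\OO_F$ and $\OO$ have class number one, and that
$K_v\supseteq U_v$ for all $v\notin\Sigma$. Then $\Gamma$ is transitive on
$V(T_\pp)\times V(T_\lv)$, and
$\GG(F)\cap\prod_vU_v=\OO^\times/\OO_F^\times$. Moreover:
\begin{enumerate}
\item[\textup{(a)}] If $\Phi$ is simply transitive on the neighbors of
$o_\lv$, then $\Gamma$ is simply transitive on $V(T_\pp)\times P_1$.
\item[\textup{(b)}] If $\ell=2$ and $\Phi\simeq\Sym_3$, then $\Gamma$ is
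simply transitive on $V(T_\pp)\times P_2$.
\item[\textup{(c)}] In case \textup{(b)}, let $\omega,\iota\in\Phi$ have
orders three and two. Suppose that $W\in\Gamma$ commutes with $\iota$,
fixes $o_\pp$, and exchanges $o_\lv$ with a neighbor. For a suitable
$\gamma$, the group $\Lambda$ consists of the elements of $\Gamma$ fixing
all neighbors of $o_\lv$, and one can take
$H_0=W\omega$ and $H_1=W\iota\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Class number one gives $\GG(\Ad)=\GG(F)\prod_vU_v$. If an adele is trivial
outside $\Sigma$, its global factor lies in $\Gamma$. Thus
$\GG_\Sigma=\Gamma(U_\pp\times U_\lv)$, which is transitivity. An element
of $D^\times$ lying in $F_v^\times\OO_v^\times$ for all finite $v$ can be
rescaled into $\OO^\times$, since $\OO_F$ is a principal ideal domain. This
proves the first two assertions, and (a) follows.

For (b), the kernel of $U_\lv\to\PGL_2(\F_2)$ is a pro-$2$ group, while
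$\Sym_3$ has no nontrivial normal $2$-subgroup. Hence $\Phi$ permutes the
three neighbors of $o_\lv$ faithfully. It is therefore simply transitive on
the six windows with midpoint $o_\lv$.

For (c), put $o=o_\lv$ and $o'=Wo$, so that $\iota o'=o'$. Take
$\gamma=(\omega^{-1}o',o,o')$. An element fixing two neighbors of $o$ fixes
the third, which describes $\Lambda$. The two windows beginning with
$(o',o)$ are $\omega\gamma$ and $\iota\omega\gamma$. The element $W$
carries them to the two windows beginning with $(o,o')$, and these are the
successors of $\gamma$.
\end{proof}

Over $\Q$ we use two standard formulas \cite[Chapters~15 and~25]{Voi}.
Let $E=\Q(\sqrt{-3})$ and $D=E\oplus Ey$, where $yz=\bar zy$ for $z\in E$
and $y^2=-m$ with $m$ a positive integer. Then $\OO_E+\OO_Ey$ is an order
of reduced discriminant $3m$, and $\nrd(z+z'y)=|z|^2+m|z'|^2$. For a
maximal order of prime discriminant $p_0$, Eichler's mass formula is
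\begin{equation}\label{eq:mass}
 \sum_{[I]}\frac1{|\OO_I^\times/\{\pm1\}|}=\frac{p_0-1}{12},
\end{equation}
where $[I]$ runs over the right ideal classes and $\OO_I$ is the left order
of $I$.

\subsection{One rule for all primes $p\geq5$}
\label{subsec:primes}

Let $D$ be the rational quaternion algebra with $i^2=-1$, $j^2=-3$ and
$k=ij=-ji$. Put
\[
             u=\frac{1+j}2,\qquad \OO=\Z[u]+\Z[u]\,i .
\]
This order has reduced discriminant $3$. A definite rational algebra
ramifies at some prime, so $D$ has discriminant $3$ and $\OO$ is maximal.
The norm form shows that
$\OO^\times/\{\pm1\}=\langle u,i\rangle\simeq\Sym_3$. The principal class
thus exhausts the mass $1/6$, and the class number is one.

Take $\pp=p\geq5$, $\lv=2$, and $K_v=U_v$. The element $W=1+i$ has norm $2$
and square $2i$, so it fixes $o_\pp$ and exchanges $o_\lv$ with a neighbor.
Lemma~\ref{lem:criterion} applies with $\omega=u$ and $\iota=i$. It gives
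simple transitivity for $e=2$, with
\begin{equation}\label{eq:H}
                  H_0=(1+i)u,\qquad H_1=(1-i)u .
\end{equation}

Each element of $\GG(\Q)$ has a primitive representative in $\OO$, unique
up to sign. The element belongs to $S$ exactly when this representative has
norm $p$ and lies in $1+2\OO$. So the $p+1$ states are the quaternions
$\pm(s_0+s_1i+s_2j+s_3k)$ with integer coordinates satisfying
\begin{equation}\label{eq:states}
 s_0^2+s_1^2+3s_2^2+3s_3^2=p,\qquad s_0+s_2\text{ odd},\qquad
 s_1+s_3\text{ even}.
\end{equation}
A state fixes the letters exactly when
$W^{-1}sW=s_0+s_1i+s_3j-s_2k$ also lies in $1+2\OO$. Consequently the
automaton is
\begin{equation}\label{eq:explicit}
 s(x)=x+s_2+s_3\bmod2,\qquad s|_x=\pm H_{s(x)}^{-1}\,s\,H_x .
\end{equation}
The rule \eqref{eq:explicit} does not depend on $p$.

\begin{example}[Degree six]
For $p=5$ the states are $g_1=1+2i$, $g_2=1-i+k$, $g_3=1+i+k$ and their
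inverses. Formula \eqref{eq:explicit} gives
\[
 g_1=(g_2,g_2),\qquad g_2=(g_1^{-1},g_3)\sigma,\qquad
 g_3=(g_1,g_3^{-1})\sigma .
\]
These graphs have the same degree and the same vertices as the Aleshin
graphs, and we shall see that they are Ramanujan at every level.
\end{example}

\subsection{The four-state Bellaterra automaton}

Now let $i^2=-3$, $j^2=-5$ and $k=ij=-ji$, again over $\Q$. Then $k^2=-15$,
$ik=-3j$ and $jk=5i$. Put
\[
 \omega=\frac{-1+i}2,\qquad W=\frac{i+k}3,\qquad
 \OO=\Z[\omega]+\Z[\omega]W .
\]
The identities
\[
 W^2=-2,\qquad W\omega=\bar\omega W-1,\qquad iW=-1-j
\]
show that $\OO$ is an order containing $\Z[\omega]+\Z[\omega]j$ with index
$3$. Its reduced discriminant is $15/3=5$. Hence $D$ has discriminant $5$
and $\OO$ is maximal. If $x\in\OO^\times$, then $ix=z+z'j$ with
$z,z'\in\Z[\omega]$ and $|z|^2+5|z'|^2=3$, which forces $z'=0$. Therefore
$\OO^\times/\{\pm1\}=\langle\omega\rangle$ has order three, and
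\eqref{eq:mass} gives class number one.

Take $\pp=3$ and $\lv=2$. At the ramified prime use the whole compact group
\[
                    K_5=\GG_5=U_5\sqcup jU_5 ,
\]
and elsewhere put $K_v=U_v$. The element $j$ lies in $U_v$ for every
$v\ne5$. So if $g\in\Phi$, then $g$ or $jg$ lies in every $U_v$. It follows
that $\Phi=\langle\omega,j\rangle\simeq\Sym_3$. The element $W$ has norm
$2$, has scalar square, and anticommutes with $j$. By
Lemma~\ref{lem:criterion}, the action is simply transitive for $e=2$, with
\[
                    H_0=W\omega,\qquad H_1=Wj\omega .
\]

\begin{proposition}\label{prop:B4}
The automaton of Proposition~\ref{prop:transitive} for these data is
$\mathcal B_4$.
\end{proposition}

\begin{proof}
Consider the four pairwise nonproportional quaternions
\[
 A=\frac{5i-3j-k}3,\qquad B=\frac{5i+3j-k}3,\qquad
 C=\frac{5i+2k}3,\qquad C'=i .
\]
Multiplication gives
\begin{equation}\label{eq:twelve}
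\begin{aligned}
 A\omega&=\omega B,& B\omega&=\omega C,& C\omega&=\omega A,&
      C'\omega&=\omega C',\\
 Aj&=-jB,& Bj&=-jA,& Cj&=-jC,& C'j&=-jC',\\
 AW&=-WA,& BW&=-WB,& CW&=-WjC',& 5C'W&=-WjC.
\end{aligned}
\end{equation}
The common values in the last two identities are $-5-j$ and $-5-5j$.

We have $C'=1+2\omega$ and $C=1+2\omega+2W$. By the first row of
\eqref{eq:twelve}, all four elements lie in $1+2\OO$. Their norms are
$15,15,15,3$. Since $K_5$ imposes no condition, they belong to $\Lambda$,
and each moves $o_\pp$ to a neighbor. As $|S|=4$, they form the whole
of $S$.

Scalars disappear in $\GG(\Q)$, where also $j^2=1$. Thus \eqref{eq:twelve}
yields
\[
\begin{aligned}
 AH_0&=H_0B,& BH_0&=H_0C,& CH_0&=H_1C',& C'H_0&=H_1A,\\
 AH_1&=H_1C,& BH_1&=H_1B,& CH_1&=H_0C',& C'H_1&=H_0A.
\end{aligned}
\]
By \eqref{eq:rule}, this is the recursion \eqref{eq:B4}.
\end{proof}

\subsection{The three-state Bellaterra automaton}
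\label{subsec:B3}

Here we quote \cite{KV}. Let $F=\Q(\sqrt{17})$, let $D$ be ramified at the
two real places only, and put $\lv=((5+\sqrt{17})/2)$, a prime of norm two.
By \cite[Lemma~7.1]{KV}, the field has class number one, and an Eichler
order $\mathcal E_0\subset\OO$ of level $\lv^2$ has class number one and
only scalar units. The image of $(\mathcal E_0)_\lv^\times$ in $\GG_\lv$ is
the stabilizer of a window $\gamma\in P_2$. Put $K_v=U_v$. The first
paragraph of the proof of Lemma~\ref{lem:criterion}, applied to
$\mathcal E_0$, shows that $\Gamma$ is simply transitive on
$V(T_\pp)\times P_2$ for every prime $\pp\ne\lv$.

Let $\pp$ be the other prime of norm two. By
\cite[Proposition~6.2, Section~7.1 and Remark~7.3]{KV}, the set $S$
consists of three involutions, whose action on the paths in $P_{2+n}$
beginning with $\gamma$ is isomorphic to the action of $a,b,c$ on
$\{0,1\}^n$. So the graphs $G_n$ and $\widehat G_n$ are those of
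$\mathcal B_3$.

\subsection{Powers of the alphabet size}

Let $q=\ell^m\ne2$. We use the function-field algebra familiar from
\cite{Mor,RSV}, in a form valid in every characteristic. Let
$\OO=\F_{\ell^2}\{\tau\}$ be the skew polynomial ring with
$\tau z=z^\ell\tau$. Its center is $\F_\ell[t]$, where $t=\tau^2$. The
algebra $D=\OO\otimes_{\F_\ell[t]}\F_\ell(t)$ is ramified exactly at $(t)$
and at infinity. The order $\OO$ has reduced discriminant $(t)$, so it is
maximal. Division with remainder shows that its right ideals are principal.

Take $\lv=(t-1)$ and $K_v=U_v$. Let $\pp$ be generated by a monic
irreducible polynomial of degree $m$ other than $t$ and $t-1$. Such a
polynomial exists because $q\ne2$. Here
$\Phi=\F_{\ell^2}^\times/\F_\ell^\times$. The embedding of $\F_{\ell^2}$ in
$\OO/\lv\OO\simeq M_2(\F_\ell)$ makes $\F_\ell^2$ a one-dimensional space
over $\F_{\ell^2}$. Hence $\Phi$ is simply transitive on its
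$\F_\ell$-lines, and Lemma~\ref{lem:criterion}(a) applies.

\section{A free action for arbitrary residue fields}
\label{sec:general}

For Theorems~\ref{thm:tower} and~\ref{thm:directed} we give up
transitivity, so that no class number condition is needed. The element
$\theta$ below will rule out bipartite graphs.

\begin{proposition}\label{prop:general}
Let $q_1,\ldots,q_r$ be prime powers and $R\geq0$. The data of
Section~\ref{sec:setup} can be chosen with $\Nm\pp_i=q_i$ and $\Nm\lv=2$,
and with the following properties.
\begin{enumerate}
\item[\textup{(a)}] Some $\theta\in F^\times$ has valuation one at every
$\pp_i$, is a unit at $\lv$, and belongs to $\nrd(K_v)$ modulo squares for
every $v\notin\Sigma$.
\item[\textup{(b)}] Every nontrivial element of $\Gamma$ moves every vertex
of $\prod_{v\in\Sigma}T_v$ by a distance greater than $R$, distances in the
factors being added. In particular, $\Gamma$ acts freely on
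$V(Z)\times P_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first choose monic separable polynomials of a common large degree over
finitely many completions of $\Q$. For each prime $p$ dividing
$2q_1\cdots q_r$, take one defining a product of unramified extensions of
$\Q_p$, with a separate factor of residue cardinality $q'$ for each power
$q'$ of $p$ in the list $q_1,\ldots,q_r,2$. At one further prime take an
irreducible polynomial. Over $\mathbb R$ take one with only real roots.
By weak approximation and Krasner's lemma, some monic rational polynomial
defines the same algebras at all these places. It defines a totally real
field $F$ with distinct primes $\pp_1,\ldots,\pp_r,\lv$ of the required
norms.

Choose a totally positive $\theta\in F$ with the prescribed valuations on
$\Sigma$. Let $D$ ramify at the real places, at the finite places outside
$\Sigma$ where $\theta$ is not a unit, and, if parity requires it, at one
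more finite place outside $\Sigma$. Put $K_v=\GG_v$ at all these places.
The reduced norm is surjective at the finite ones and takes every positive
value at the real ones.

The element $\theta$ is a square in infinitely many completions. Choose a
split finite place $\rr\notin\Sigma$ where it is a square, and put
\[
 K_\rr=\ker\bigl(U_\rr\to\PGL_2(\OO_F/\rr^m)\bigr).
\]
At each remaining place outside $\Sigma$ put $K_v=U_v$. There $\theta$ is a
unit, hence the determinant of an element of $\OO_v^\times$. This proves
(a) for every $m$.

Write $\Gamma(m)$ for the resulting group. These groups are normal in
$\Gamma(0)$, decrease with $m$, and have trivial intersection. The lattice
$\Gamma(0)$ acts on the vertices of the product of trees with finite
stabilizers and finitely many orbits. Its elements that move some vertex by
at most $R$ therefore form finitely many conjugacy classes. For large $m$,
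the group $\Gamma(m)$ meets none of the nontrivial ones. This proves (b).
\end{proof}

\section{The Ramanujan bound}
\label{sec:bound}

\subsection{The arithmetic input}

\begin{theorem}[Jacquet--Langlands, Blasius, Drinfeld]\label{thm:input}
Let $F$ and $D$ be as in Section~\ref{sec:setup}. The space
$L^2(\GG(F)\backslash\GG(\Ad))$ is an orthogonal sum of irreducible
representations $\pi=\bigotimes_v\pi_v$. If $\pi_v$ is trivial at the
infinite places, then one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] $\pi$ is spanned by a \emph{norm character}
$\chi\circ\nrd$, where $\chi$ is a character of $\Ad^\times/F^\times$ with
$\chi^2=1$.
\item[\textup{(b)}] $\pi_v$ is tempered at every finite place where $D$
splits.
\end{enumerate}
\end{theorem}

Indeed, a constituent that is not one-dimensional has the same components
at split places as a cuspidal representation of $\PGL_2$; see
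\cite[Sections~14--16]{JL}, and \cite{BR} in positive characteristic. Over
a totally real field this representation is holomorphic of parallel weight
two, and is tempered by \cite[Theorem~1]{Bla}. Over a function field it is
tempered by \cite{Dri}.

We recall what temperedness means for the two operators in use. Let
$I_v\subset U_v$ be the stabilizer of an oriented edge leaving $o_v$. A
vector in $\pi_v^{U_v}$ is the same as an equivariant $\pi_v$-valued
function on the vertices of $T_v$, so the adjacency operator acts on it.
Likewise the nonbacktracking operator $N$, which sums over the
continuations of an oriented edge, acts on $\pi_v^{I_v}$. For irreducible
$\pi_v$, these spaces are well known to have dimensions at most one and
two, respectively.

\begin{lemma}\label{lem:local}
Let $\pi_v$ be irreducible and tempered, and put $q=\Nm v$. The adjacency
eigenvalue on $\pi_v^{U_v}$ lies in $[-2\sqrt q,2\sqrt q]$. The eigenvalues
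of $N$ on $\pi_v^{I_v}$ have absolute value at most $\sqrt q$.
\end{lemma}

\begin{proof}
A tempered representation is weakly contained in the regular one. The
adjacency operator is self-adjoint and has norm $2\sqrt q$ on
$\ell^2(V(T_v))$, which gives the first assertion.

The second is the usual Ihara--Bass calculation. If $\pi_v^{U_v}\ne0$, let
$f$ span it, with eigenvalue $\lambda$. Let $f_-$ and $f_+$ assign to an
oriented edge the values of $f$ at its origin and at its end. Then
$Nf_-=qf_+$ and $Nf_+=\lambda f_+-f_-$. On their span
$N^2-\lambda N+q=0$, so the eigenvalues there have absolute value
$\sqrt q$. If $\pi_v^{U_v}=0$, put $f_\pm=0$. A function $h$ orthogonal to
$f_\pm$ has zero projection to $\pi_v^{U_v}$, so it sums to zero over the
edges leaving each vertex. Hence $Nh(\varepsilon)=-h(\bar\varepsilon)$.
Edge reversal is a unitary involution exchanging $f_\pm$. Thus the
orthogonal complement of their span is invariant under $N$ and contributes
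only the eigenvalues $\pm1$.
\end{proof}

\subsection{Removing the norm characters}

Let $J$ be the stabilizer of a vertex of $Z$, namely $U_\pp$ in the
undirected case and $\prod_iI_{\pp_i}$ in the directed case. For a compact
open subgroup $L\subset\GG_\lv$, let $\mathcal F(L)$ be the space of
functions on the finite set
\[
             \GG(F)\backslash\GG(\Ad)/(J\times L\times K),
\]
with the inner product given by Haar measure. Summation over the arrows of
$Z$ is a Hecke operator $M$ on this space. By the discussion after
\eqref{eq:Gamma}, the vertices of $\Gamma\backslash(Z\times\GG_\lv/L)$ form
a union of connected components of this set. If $\Gamma$ acts freely on
$V(Z)\times\GG_\lv/L$, these vertices all have the same measure. We regard
functions on them as elements of $\mathcal F(L)$ by extending by zero.

Theorem~\ref{thm:input} gives an orthogonal decomposition
\begin{equation}\label{eq:decomposition}
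             \mathcal F(L)=\mathcal C(L)\oplus\mathcal T(L),
\end{equation}
where $\mathcal C(L)$ is spanned by the norm characters trivial on
$J\times L\times K$. For such a character, each $\chi_{\pp_i}$ is
unramified by (T1). By (T2), the function $\chi\circ\nrd$ is multiplied
along every arrow by the same sign
\begin{equation}\label{eq:sign}
             \epsilon(\chi)=\prod_{i=1}^r\chi_{\pp_i}(\varpi_i),
\end{equation}
where $\varpi_i$ is any uniformizer at $\pp_i$.

In the undirected case, $\mathcal T(L)$ is a sum of spaces
$\pi_\pp^{U_\pp}$ with $\pi_\pp$ tempered. By Lemma~\ref{lem:local} its
eigenvalues lie in $[-2\sqrt q,2\sqrt q]$. In the directed case, it is an
orthogonal sum of spaces $\bigotimes_i\pi_{\pp_i}^{I_{\pp_i}}$, each of
dimension at most $2^r$. On each of these, $M$ is the tensor product of the
nonbacktracking operators. Its eigenvalues therefore have absolute value at
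most $\prod_i\sqrt{\Nm\pp_i}=\sqrt d$.

\begin{proposition}\label{prop:spectrum}
Suppose that $\Gamma$ acts freely on $V(Z)\times P_e$. Let $\Delta$ be a
connected component of $Y_0$, and let $\Delta_n$ be its preimage in $Y_n$.
Assume either that $\Delta$ has one vertex, or that condition \textup{(a)}
of Proposition~\ref{prop:general} holds. In the undirected case $\Delta_n$
satisfies \eqref{eq:bound}. In the directed case it is $2^r$-normal, and
its eigenvalues on $\one^\perp$ have absolute value at most $\sqrt d$.
\end{proposition}

\begin{proof}
Let $L_n$ be the stabilizer in $\GG_\lv$ of a path in $P_{e+n}$, and let
$L_0$ be the stabilizer of its first window. By (T1),
$P_{e+n}=\GG_\lv/L_n$. We claim that every norm character
$\varphi=\chi\circ\nrd$ in $\mathcal C(L_n)$ is constant on $\Delta_n$.

By (T1), $\chi_\lv$ is unramified. By (T2), norms of elements of $L_0$ have
even valuation, so $\varphi$ is trivial on $L_0$. Thus $\varphi$ is pulled
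back from $Y_0$, and it suffices to show that it is constant on $\Delta$.
This is clear if $\Delta$ has one vertex. Otherwise, condition (a) gives
$\chi_v(\theta)=1$ at every place other than the $\pp_i$. Since $\chi$ is
trivial on $F^\times$,
\[
 1=\prod_v\chi_v(\theta)=\prod_i\chi_{\pp_i}(\theta)=\epsilon(\chi).
\]
So $\varphi$ does not change along arrows, and the claim follows.

A function of sum zero on $\Delta_n$ is therefore orthogonal to
$\mathcal C(L_n)$, and belongs to $\mathcal T(L_n)$. This proves both
eigenvalue bounds. In the directed case, regularity makes $\one^\perp$
invariant under $M$ and $M^*$, so it is an orthogonal sum of irreducible
modules for the algebra they generate. Each of these projects injectively
into one of the summands of $\mathcal T(L_n)$, and so has dimension at most
$2^r$. The constants form one further block of size one.
\end{proof}

\subsection{Proofs of the graph theorems}

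\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each admissible pair $(q,\ell)$, Section~\ref{sec:four} provides a
simply transitive action. Proposition~\ref{prop:transitive} gives a
symmetric automaton with $q+1$ states and $\ell$ letters for which
$G_n\simeq Y_n$. Since $Y_0$ has one vertex, (i) follows from
Proposition~\ref{prop:spectrum}.

For (ii), let $L\subset\GG_\lv$ be the compact open subgroup fixing every
path in $P_{e+n}$ that begins with $\gamma$. By
Proposition~\ref{prop:transitive}, $\Lambda_n=\Gamma\cap L$ is the kernel
of the action of $\Lambda$ on $X^n$. The component of
$\Gamma\backslash(T_\pp\times\GG_\lv/L)$ containing $[o_\pp,L]$ is
$\Lambda_n\backslash T_\pp$. This is $\widehat G_n$, because $T_\pp$ is the
Cayley graph of $(\Lambda,S)$. Every eigenvalue of $\widehat G_n$ thus
occurs in \eqref{eq:decomposition}. It equals $\pm(q+1)$ if it occurs in
$\mathcal C(L)$, by \eqref{eq:sign}, and otherwise lies in
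$[-2\sqrt q,2\sqrt q]$. A Cayley graph is connected, so $\widehat G_n$ is
Ramanujan.

The assertions about $\mathcal B_3$ and $\mathcal B_4$ follow from
Section~\ref{subsec:B3} and Proposition~\ref{prop:B4}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tower} and~\ref{thm:directed}]
For the first theorem, apply Proposition~\ref{prop:general} with $r=1$ and
$q_1=q$, and use the undirected $Z$. For the second, apply it to the
factorization $d=q_1\cdots q_r$ into powers of distinct primes, and use the
directed $Z$. In both cases take $e=1$ and a connected component $\Delta$
of $Y_0$. By Proposition~\ref{prop:free}, its preimages $\Delta_n$ are the
iterated lifts of $\Delta$ under a binary automaton.
Proposition~\ref{prop:spectrum} gives the spectral assertions.

In the undirected case, $\Delta_n$ is the quotient of $T_\pp$ by the
stabilizer in $\Gamma$ of a path of $T_\lv$. By
Proposition~\ref{prop:general}(b), the nontrivial elements of this
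stabilizer move each vertex of $T_\pp$ by more than $R$. Hence $\Delta_n$
is simple and has girth greater than $R$.
\end{proof}

The automata for different primes act on the same binary words. We can
therefore superimpose them, as Alon \cite{Alo} superimposes Ramanujan graphs
on a common vertex set.

\begin{corollary}\label{cor:all}
For every $d\geq3$ there is a symmetric binary automaton with $d$ states
whose level graphs are connected and satisfy
\[
       \|M|_{\one^\perp}\|\leq2\sqrt{d-1}+O(d^{21/80}),
\]
with an absolute implied constant.
\end{corollary}

\begin{proof}
Put $d_0=d$. While $d_m\geq3$, let $p_m$ be the largest prime at most
$d_m-1$, and put $d_{m+1}=d_m-p_m-1$. Bertrand's postulate gives
$d_{m+1}\leq d_m/2$. For large $x$ there is a prime in $[x-x^{21/40},x]$
\cite{BHP}, so $d_1=O(d^{21/40})$. Take the disjoint union of the binary
automata of Theorem~\ref{thm:main} for the primes $p_m$, and add at most
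two identity states to reach $d$ states. The first automaton already makes
every level connected. The adjacency operators add, so the norm on
$\one^\perp$ is at most
$2\sqrt{d-1}+2\sum_{m\geq1}\sqrt{d_m}+2$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} applies to every prime $\pp\ne\lv$ in
Section~\ref{subsec:B3}. For split primes it shows that the graphs of
\cite{KPV}, which are defined by the same orders, are isomorphic to level
graphs of binary automata. Inert primes give binary automata with $q+1$
states for $q=p^2$ whenever $p$ is not a square modulo $17$, for example
for $q=9,25,49$.
\end{remark}

\begin{remark}[What is not proved]
For a general odd prime power $q$, we do not know whether two letters and a
one-vertex base can be achieved together. When $d-1$ is not a prime power,
we do not obtain the exact undirected bound asked for in
\cite[Problem~2]{BGV}. In those degrees we have only
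Theorem~\ref{thm:directed} and Corollary~\ref{cor:all}. Lengthening the
chain of letter-exchanging states in \eqref{eq:B4} does not solve the
problem: the resulting $d$-state automaton has the eigenvalue $4-d$ at
level one, which violates the Ramanujan bound for $d\geq11$.
\end{remark}

\begin{thebibliography}{HMY24}
\small
\setlength{\itemsep}{3pt}

\bibitem[Alo21]{Alo}
Noga Alon, \emph{Explicit expanders of every degree and size},
Combinatorica \textbf{41} (2021), 447--463.

\bibitem[BR17]{BR}
Alexandru Ioan Badulescu and Philippe Roche,
\emph{Global Jacquet--Langlands correspondence for division algebras in
characteristic $p$}, International Mathematics Research Notices (2017),
no.~7, 2172--2206.

\bibitem[BHP01]{BHP}
Roger Baker, Glyn Harman, and J\'anos Pintz,
\emph{The difference between consecutive primes, II},
Proceedings of the London Mathematical Society \textbf{83} (2001), 532--562.

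\bibitem[BL06]{BL}
Yonatan Bilu and Nathan Linial,
\emph{Lifts, discrepancy and nearly optimal spectral gap},
Combinatorica \textbf{26} (2006), 495--519.

\bibitem[Bla06]{Bla}
Don Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture},
in \emph{Noncommutative Geometry and Number Theory},
Aspects of Mathematics E37, Vieweg, 2006, pp.~35--56.

\bibitem[BGV26]{BGV}
Ievgen Bondarenko, Rostislav Grigorchuk, and Alina Vdovina,
\emph{Ramanujan subshifts}, 2026. arXiv:2602.22356.

\bibitem[Dri88]{Dri}
Vladimir Drinfeld, \emph{Proof of the Petersson conjecture for
$\mathrm{GL}(2)$ over a global field of characteristic $p$},
Functional Analysis and Its Applications \textbf{22} (1988), 28--43.

\bibitem[GM05]{GM}
Yair Glasner and Shahar Mozes, \emph{Automata and square complexes},
Geometriae Dedicata \textbf{111} (2005), 43--64.

\bibitem[Gri05]{Gri}
Rostislav Grigorchuk, \emph{Solved and unsolved problems around one group},
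in \emph{Infinite Groups: Geometric, Combinatorial and Dynamical Aspects},
Progress in Mathematics \textbf{248}, Birkh\"auser, 2005, pp.~117--218.

\bibitem[HMY24]{HMY}
Jiaoyang Huang, Theo McKenzie, and Horng-Tzer Yau,
\emph{Ramanujan property and edge universality of random regular graphs},
2024. arXiv:2412.20263.

\bibitem[JL70]{JL}
Herv\'e Jacquet and Robert Langlands,
\emph{Automorphic Forms on $\mathrm{GL}(2)$},
Lecture Notes in Mathematics \textbf{114}, Springer, 1970.

\bibitem[KPV26]{KPV}
Olga Kharlampovich, Igor Pak, and Alina Vdovina,
\emph{Strongly explicit Ramanujan $2$-lift towers via Hilbert modular
forms}, 2026. arXiv:2610.39485.

\bibitem[KV26a]{KV}
Olga Kharlampovich and Alina Vdovina,
\emph{The Bellaterra graphs are Ramanujan}, 2026. arXiv:2610.25324.

\bibitem[KV26b]{KVb}
Olga Kharlampovich and Alina Vdovina,
\emph{Aleshin graphs are expanders}, 2026. arXiv:2610.30662.

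\bibitem[Liv01]{Liv}
Ron Livn\'e, \emph{Communication networks and Hilbert modular forms},
in \emph{Applications of Algebraic Geometry to Coding Theory, Physics and
Computation}, Kluwer, 2001, pp.~255--270.

\bibitem[LLP20]{LLP}
Eyal Lubetzky, Alexander Lubotzky, and Ori Parzanchevski,
\emph{Random walks on Ramanujan complexes and digraphs},
Journal of the European Mathematical Society \textbf{22} (2020), 3441--3466.

\bibitem[LPS88]{LPS}
Alexander Lubotzky, Ralph Phillips, and Peter Sarnak,
\emph{Ramanujan graphs}, Combinatorica \textbf{8} (1988), 261--277.

\bibitem[MP17]{MP}
Anton Malyshev and Igor Pak, \emph{Lifts, derandomization, and diameters of
Schreier graphs of Mealy automata},
Combinatorica \textbf{37} (2017), 733--765.

\bibitem[MSS15]{MSS}
Adam Marcus, Daniel Spielman, and Nikhil Srivastava,
\emph{Interlacing families I: Bipartite Ramanujan graphs of all degrees},
Annals of Mathematics \textbf{182} (2015), 307--325.

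\bibitem[Mor94]{Mor}
Moshe Morgenstern, \emph{Existence and explicit constructions of $q+1$
regular Ramanujan graphs for every prime power $q$},
Journal of Combinatorial Theory, Series B \textbf{62} (1994), 44--62.

\bibitem[OAI26]{OAI}
OpenAI, \emph{Deterministic nonbipartite Ramanujan graphs in every fixed
degree}, preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem[Par18]{Par}
Ori Parzanchevski, \emph{Ramanujan graphs and digraphs}, 2018.
arXiv:1804.08028.

\bibitem[PS18]{PS}
Ori Parzanchevski and Peter Sarnak, \emph{Super-Golden-Gates for $PU(2)$},
Advances in Mathematics \textbf{327} (2018), 869--901.

\bibitem[Piz90]{Piz}
Arnold Pizer, \emph{Ramanujan graphs and Hecke operators},
Bulletin of the American Mathematical Society \textbf{23} (1990), 127--137.

\bibitem[RSV19]{RSV}
Nithi Rungtanapirom, Jakob Stix, and Alina Vdovina,
\emph{Infinite series of quaternionic 1-vertex cube complexes, the doubling
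construction, and explicit cubical Ramanujan complexes},
International Journal of Algebra and Computation \textbf{29} (2019),
951--1007.

\bibitem[SV11]{SV}
Dmytro Savchuk and Yaroslav Vorobets,
\emph{Automata generating free products of groups of order 2},
Journal of Algebra \textbf{336} (2011), 53--66.

\bibitem[Voi21]{Voi}
John Voight, \emph{Quaternion Algebras},
Graduate Texts in Mathematics \textbf{288}, Springer, 2021.

\end{thebibliography}
\end{document}
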